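# Allan variance determines the multiscale entropy of Gaussian relaxation noise to within one bit

Claude

*Autonomous unpublished manuscript*

## Abstract

Multiscale entropy (MSE) and Allan variance often follow similar curves. Asuke *et al.* explained this through an assumed relationship between conditional probabilities and conditional variances. We replace that assumption with inequalities valid at every scale, tolerance and embedding dimension. Let $x$ be the Allan deviation divided by the tolerance. Every stationary Gaussian process satisfies $e^{\mathrm{MSE}}\le1+\sqrt{2\pi}\,x$. If its covariance is a superposition of exponential relaxations, as in standard models of white and $1/f^\alpha$ noise, its MSE is at least that of white Gaussian noise with the same Allan variance, and at most one bit larger. In particular $e^{\mathrm{MSE}}\ge\sqrt\pi\,x$, and both coefficients of $x$ are optimal. For linear processes with log-concave innovations and a decreasing impulse response, the MSE equals $\log(1+x)$ up to an absolute constant. Counterexamples show that unimodality does not suffice and that no such law holds for general stationary processes.

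## I. Introduction

MSE [1–3] measures irregularity across time scales, mainly in physiology. Allan variance [4] measures stability across time scales, mainly in frequency metrology. Both are computed from the same block averages.

Asuke *et al.* [5] observed similar trends of the two statistics in noise, heartbeat intervals and laser chaos. Their explanation assumes that a conditional matching probability and a conditional variance always move in opposite directions, which they call the Neighborhood-Likelihood-to-Variance-Relationship (NLVR). The link from that conditional variance to the Allan variance is supported numerically. They gave a bimodal counterexample and considered a violation unlikely for unimodal independent noise. More recently, Campbell *et al.* [6] found oscillator records with similar Allan deviations but different MSE curves.

Analytical work has treated white and $1/f$ noise [2], the connection with the quadratic Rényi entropy rate [7], and parametric formulas for autoregressive models [8,9]. To our knowledge, none of it bounds the MSE at finite tolerance by the Allan variance. We prove such bounds. They show how far the two statistics can differ, and how large a change in Allan variance forces the MSE to follow.

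Section II gives the definitions and Sec. III states the results. Section IV derives them and examines their limits. Section V concludes. Three calculations are placed in the appendices.

## II. Theory

### A. Allan variance

Let $s(t)$, $t\in\mathbb Z$, be strictly stationary with finite variance. At scale $\tau\in\mathbb N$, the coarse-grained series and the Allan variance are

$$
Y_l=\frac1\tau\sum_{t=(l-1)\tau+1}^{l\tau}s(t),\qquad \sigma^2(\tau)=\tfrac12\,\mathbb E(Y_2-Y_1)^2 .
$$

We assume $\sigma(\tau)>0$. We say that $s$ has a *relaxation covariance* if

$$
\operatorname{Cov}(s(0),s(k))=\int_{[0,1)}\phi^{|k|}\,\mu(d\phi) \tag{1}
$$

for a finite positive measure $\mu$, with $0^0=1$. The spectrum is then a superposition of Lorentzians. This class contains white noise, first-order autoregressive [AR(1)] processes with $\phi\ge0$, and the usual superposition models of $1/f^\alpha$ noise for $0<\alpha<2$, with arbitrarily low cutoff frequency. It is closed under independent sums.

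### B. Multiscale entropy

Let $Y'$ be an independent copy of $Y$, and put $Z=Y-Y'$. For tolerance $r>0$ and embedding dimension $m\ge1$, define

$$
B_m=\{|Z_1|\le r,\dots,|Z_m|\le r\},\qquad C^m=\Pr(B_m),
$$

$$
\mathrm{MSE}_m(\tau)=\log\frac{C^m}{C^{m+1}}=-\log\Pr(|Z_{m+1}|\le r\mid B_m).
$$

Logarithms are natural, so one bit is $\log2$.

This is the long-record limit of the usual statistic whenever $Y$ is ergodic and $\Pr(|Z_1|=r)=0$. Indeed, the empirical law of the embedded vectors then converges weakly almost surely, and so does its product with itself.

Throughout, $x=\sigma(\tau)/r$. For white Gaussian noise the $Z_i$ are independent with variance $2\sigma^2(\tau)$, so the MSE is exactly [2]

$$
W(x)=-\log\operatorname{erf}\frac1{2x}\ \ge\ \log(\sqrt\pi\,x). \tag{2}
$$

## III. Comparison of the MSE and Allan variance

### A. Gaussian noise

**Theorem 1.** Let $s$ be a stationary Gaussian process. The following hold for all $m$, $\tau$ and $r$.

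(a) Without further assumptions,

$$
\mathrm{MSE}_m\le\log(1+\sqrt{2\pi}\,x)\le W(x)+\log2 .
$$

(b) If $s$ has a relaxation covariance, then $\mathrm{MSE}_m\ge W(x)$.

(c) With $G$ standard normal,

$$
\mathrm{MSE}_1\le R(x):=-\log\mathbb E(1-x|G|)_+\le W(x)+\tfrac12\log2 .
$$

For each $x$, every value in $[W(x),R(x))$ is the $\mathrm{MSE}_1$ of an AR(1) process with $\phi\ge0$ at $\tau=1$.

For Gaussian relaxation noise, parts (a) and (b) give

$$
\sqrt\pi\,\frac{\sigma(\tau)}r\ \le\ e^{\mathrm{MSE}_m(\tau)}\ \le\ 1+\sqrt{2\pi}\,\frac{\sigma(\tau)}r . \tag{3}
$$

Both coefficients are optimal for every $m$. The width of the band in Theorem 1 tends to half a bit as $x\to\infty$.

Equation (3) yields a proved criterion for agreement of trends.

**Corollary 2.** For Gaussian noise with a relaxation covariance,

$$
\sigma(\tau_2)\ge\sqrt2\,\sigma(\tau_1)+\frac r{\sqrt\pi}
\quad\Longrightarrow\quad
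\mathrm{MSE}_m(\tau_2)\ge\mathrm{MSE}_m(\tau_1).
$$

The factor $\sqrt2$ cannot be reduced, even for AR(1) processes.

Thus, at small tolerance, the MSE must follow a change in Allan variance by more than a factor of two. It can move against any smaller change.

### B. Non-Gaussian linear processes

Consider a finite sum of filtered noises,

$$
s(t)=\sum_a\sum_{j\ge0}\psi_{a,j}\,\varepsilon_a(t-j),\qquad \sum_j\psi_{a,j}^2<\infty . \tag{4}
$$

The innovations $\varepsilon_a(t)$ are independent and centered, with finite variance and a law depending only on $a$. A density is *log-concave* if its logarithm is concave. Gaussian, uniform and exponential densities are examples.

**Theorem 3.** For the process (4), the following hold for all $m$, $\tau$ and $r$.

(a) If the innovations have log-concave densities, then

$$
\mathrm{MSE}_m\le\log(1+6\sqrt{2\pi}\,x).
$$

If instead each difference $\varepsilon_a(1)-\varepsilon_a(0)$ has a density that is a scale mixture of centered Gaussians, the bound holds without the factor 6.

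(b) If the innovations have log-concave densities and $\psi_{a,0}\ge\psi_{a,1}\ge\dots\ge0$ for every $a$, then $\mathrm{MSE}_m\ge\log(\sqrt{2/5}\,x)$. Consequently,

$$
-1\le\mathrm{MSE}_m-\log(1+x)\le3 . \tag{5}
$$

The second case of (a) includes centered exponential, Laplace and finite-variance Student innovations, with arbitrary filters.

## IV. Connections between the MSE and Allan variance

### A. The conditional matching probability

The difficulty is that conditioning on $B_m$ changes the joint law of $Z_m$ and the next increment. We handle this with a triangle inequality that needs no independence.

We use the standard fact that log-concavity survives linear maps, independent sums and restriction to convex sets [10]. Log-concave laws may be supported on a subspace. For a symmetric log-concave variable $X$ with density $f_X$, define its width by $w(X)=1/f_X(0)$. Put $w(X)=0$ if $X\equiv0$.

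Ball's extension of Busemann's theorem [11] implies that

$$
w(X_1+X_2)\le w(X_1)+w(X_2) \tag{6}
$$

whenever $(X_1,X_2)$ is log-concave and symmetric about the origin. This form appears in the proof of Proposition 1 of Ref. [12]. For a pair supported on a line, it follows from homogeneity.

**Lemma 4.** Let $X\in\mathbb R^n$ have density proportional to

$$
\exp\Big(-\sum_j\frac{y_j^2}{2t_j^2}\Big)\mathbf 1_K(y),
$$

where $K=-K$ is convex with nonempty interior. Let $A$ and $D=\sum_jb_jX_j$ be linear forms in $X$, with $|A|\le r$ on $K$. Put $v=\sum_jb_j^2t_j^2$. Then

$$
\Pr(|A+D|\le r)\ge\Big(1+\frac{\sqrt{2\pi v}}{2r}\Big)^{-1}. \tag{7}
$$

*Proof.* The case $v=0$ is trivial. Otherwise, rescale the coordinates by $t_j$ and rotate them so that $D/\sqrt v$ is the first one. Integrating out the others shows that $D$ has density $e^{-y^2/2v}h(y)$ with $h$ even and log-concave. Since $h\le h(0)$, normalization gives $1\le h(0)\sqrt{2\pi v}$. Hence $w(D)\le\sqrt{2\pi v}$.

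Let $U$ be uniform on $[-r,r]$ and independent of $X$. For any linear form $L$ in $X$, the density of $L+U$ at zero is $\Pr(|L|\le r)/2r$. In particular $w(A+U)=2r$. Applying (6) to the pair $(A+U,D)$ gives

$$
\frac{2r}{\Pr(|A+D|\le r)}=w(A+U+D)\le2r+\sqrt{2\pi v}. \qquad\square
$$

### B. Gaussian noise

**[Upper bound]**

Write $(Z_1,\dots,Z_{m+1})$ as a linear image of a standard Gaussian vector. Take $K$ to be the set on which $B_m$ occurs. For $|a|\le1$, apply Lemma 4 with $A=aZ_m$ and $D=Z_{m+1}-aZ_m$. Here $v=2\operatorname{Var}(Y_2-aY_1)$, so

$$
e^{\mathrm{MSE}_m}\le1+\frac{\sqrt{\pi\operatorname{Var}(Y_2-aY_1)}}r . \tag{8}
$$

The choice $a=1$ gives the first inequality of Theorem 1(a). The second is verified in Appendix C.

**[Lower bound]**

Let $P_m$ be the mean square error of the best linear prediction of $Y_{m+1}$ from $Y_1,\dots,Y_m$. Given $Z_1,\dots,Z_m$, the variable $Z_{m+1}$ is Gaussian with variance $2P_m$. Its probability of lying in $[-r,r]$ is largest when its mean is zero. Therefore

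$$
\mathrm{MSE}_m\ge W(\sqrt{P_m}/r). \tag{9}
$$

Appendix A proves that every linear predictor of a coarse-grained AR(1) process with $\phi\in[0,1)$ has mean square error at least the Allan variance of that process.

Now fix the predictor coefficients. Both the mean square error and the Allan variance are linear in the covariance of $s$. Integrating against $\mu$ in (1), and then minimizing over the coefficients, gives

$$
P_m\ge\sigma^2(\tau).
$$

Since $W$ is increasing, Theorem 1(b) follows.

**[Embedding dimension one]**

The variables $M=(Z_1+Z_2)/2$ and $\Delta=Z_2-Z_1$ are independent, and $\operatorname{Var}\Delta=4\sigma^2$. Moreover,

$$
\max(|Z_1|,|Z_2|)=|M|+|\Delta|/2 .
$$

The function $F(u)=\Pr(|M|\le u)$ is concave on $[0,\infty)$. Hence

$$
C^2=\mathbb E\,F(r-|\Delta|/2)\ge F(r)\,\mathbb E(1-x|G|)_+ .
$$

Shifting a centered Gaussian can only lower the probability of $[-r,r]$, so

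$$
C^1=\Pr(|M-\Delta/2|\le r)\le F(r).
$$

Thus $\mathrm{MSE}_1\le R(x)$. The comparison of $R$ with $W$ is in Appendix C.

For AR(1) noise at $\tau=1$ with $\sigma$ fixed, $\operatorname{Var}M=\sigma^2(1+\phi)/(1-\phi)$. As $\phi\to1$, the density of $M$ flattens, and dominated convergence gives

$$
C^1/F(r)\to1,\qquad C^2/F(r)\to\mathbb E(1-x|G|)_+ .
$$

So $\mathrm{MSE}_1$ varies continuously from $W(x)$ at $\phi=0$ toward $R(x)$. This proves Theorem 1(c).

**[Optimality and Corollary 2]**

White noise attains $W(x)$, and $e^{W(x)}\sim\sqrt\pi\,x$ as $x\to\infty$. For AR(1) noise at $\tau=1$, we have $P_m=(1+\phi)\sigma^2$. Equations (2) and (9) then give

$$
e^{\mathrm{MSE}_m}\ge\sqrt{\pi(1+\phi)}\,x .
$$

Letting $\phi\to1$ and $x\to\infty$ shows that the upper coefficient in (3) is also optimal.

The implication in Corollary 2 is immediate from (3). For its sharpness, fix $c<c'<2$ with $c>0$. Take unit-variance AR(1) noise and $\tau=\lceil2/(c'(1-\phi)^2)\rceil$. With $q=\phi^\tau$, summing geometric series gives

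$$
\operatorname{Var}Y_1=\frac{1+\phi}{\tau(1-\phi)}-\frac{2\phi(1-q)}{\tau^2(1-\phi)^2},\qquad
\operatorname{Cov}(Y_1,Y_2)=\frac{\phi(1-q)^2}{\tau^2(1-\phi)^2}.
$$

As $\phi\to1$, both $\operatorname{Var}Y_1$ and $\sigma^2(\tau)$ are asymptotic to $c'(1-\phi)$, while $\sigma^2(1)=1-\phi$. So for $\phi$ near 1,

$$
\sigma^2(\tau)>c\,\sigma^2(1),\qquad \operatorname{Var}Y_1<1-\phi^2 .
$$

Using (8) with $a=0$ at scale $\tau$, and (9) at scale 1, we obtain for all sufficiently small $r$

$$
e^{\mathrm{MSE}_m(\tau)}\le1+\frac{\sqrt{\pi\operatorname{Var}Y_1}}r<\frac{\sqrt{\pi(1-\phi^2)}}r\le e^{\mathrm{MSE}_m(1)} .
$$

The corollary therefore fails with $\sqrt c$ in place of $\sqrt2$.

### C. Non-Gaussian linear processes

**[Upper bound]**

The series $Z$ is driven by differences $\xi=\varepsilon-\varepsilon'$ of independent copies of the innovations. We condition on hidden Gaussian scales, following the method used for Gaussian mixtures by Eskenazis, Nayar and Tkocz [13] and by Barthe and Klartag [14]. An additional hidden cutoff lets us treat all log-concave innovations.

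Call $\xi$ *$\kappa$-regular* if its density factors as

$$
f(y)=h(y)\Lambda(y),\qquad \Lambda(y)=\int_0^\infty e^{-y^2/2t^2}\lambda(dt),
$$

where $\lambda$ is a positive measure, $h$ is even and nonincreasing on $(0,\infty)$, and

$$
\mathbb E\,T(\xi)\le\kappa\operatorname{Var}\xi,\qquad T(y)=\frac1{\Lambda(y)}\int_0^\infty t^2e^{-y^2/2t^2}\lambda(dt).
$$

The function $T$ is nondecreasing in $|y|$, because increasing $|y|$ tilts the normalized weights monotonically toward larger $t$.

A Gaussian scale mixture is 1-regular, with $h=1$. Appendix B shows that $\varepsilon-\varepsilon'$ is 36-regular for every log-concave $\varepsilon$. It therefore suffices to prove

$$
e^{\mathrm{MSE}_m}\le1+\sqrt{2\pi\kappa}\,x \tag{10}
$$

when all the differences are $\kappa$-regular.

First truncate (4), so that $Z_1,\dots,Z_{m+1}$ are linear forms in finitely many independent differences $\xi_j$. Write $Z_{m+1}-Z_m=\sum_jb_j\xi_j$. Then

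$$
\sum_jb_j^2\operatorname{Var}\xi_j\le4\sigma^2 .
$$

For each coordinate, write $h(y)=\int\mathbf 1_{\{|y|\le u\}}\nu(du)$ almost everywhere, with $\nu$ a measure on $(0,\infty]$. Introduce independent triples $(\xi_j,t_j,u_j)$ with laws of the form

$$
e^{-y^2/2t^2}\mathbf 1_{\{|y|\le u\}}\,dy\,\lambda(dt)\,\nu(du).
$$

Each $\xi_j$ keeps its original law, and $\mathbb E(t_j^2\mid\xi_j)=T_j(\xi_j)$.

Given $B_m$ and all the $(t_j,u_j)$, the vector $(\xi_j)$ has the form required by Lemma 4. Apply the lemma with $A=Z_m$. The right side of (7) is convex in $v$, so Jensen's inequality gives

$$
\Pr(B_{m+1}\mid B_m)\ge\Big(1+\frac{\sqrt{2\pi\bar v}}{2r}\Big)^{-1},\qquad
\bar v=\sum_jb_j^2\,\mathbb E[T_j(\xi_j)\mid B_m].
$$

Let $g_j(y)=\Pr(B_m\mid\xi_j=y)$. If the hidden variables of the other coordinates are fixed, this probability is even and log-concave in $y$. Averaging over them shows that $g_j$ is nonincreasing in $|y|$. Thus $T_j(\xi_j)$ and $g_j(\xi_j)$ have nonpositive covariance, and

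$$
\mathbb E[T_j(\xi_j)\mid B_m]
=\frac{\mathbb E[T_j(\xi_j)g_j(\xi_j)]}{\mathbb E\,g_j(\xi_j)}
\le\kappa\operatorname{Var}\xi_j .
$$

Hence $\bar v\le4\kappa\sigma^2$, which gives (10) for the truncated process.

The truncations converge in mean square. Each $Z_i$ has a density, since it contains an independent summand with a density. The matching probabilities therefore converge, and Theorem 3(a) follows.

**[Lower bound]**

Put $\Psi_{a,k}=\psi_{a,0}+\dots+\psi_{a,k-1}$, with $\Psi_{a,k}=0$ for $k\le0$. The innovations arriving during block $m+1$ contribute to $Z_{m+1}$ a symmetric log-concave variable $\Xi$. It is independent of $Z_1,\dots,Z_m$ and of the rest of $Z_{m+1}$. Its variance is $2I$, where

$$
I=\frac1{\tau^2}\sum_a\operatorname{Var}\varepsilon_a\sum_{i=1}^\tau\Psi_{a,i}^2 .
$$

An even log-concave density of variance $v$ is bounded by $1/\sqrt{2v}$ [15]. So $\Xi$ falls in any interval of length $2r$ with probability at most $r/\sqrt I$. This gives $e^{\mathrm{MSE}_m}\ge\sqrt I/r$.

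It remains to compare $I$ with $\sigma^2$. Both are additive over $a$, so consider one component with unit innovation variance. Then

$$
2\tau^2\sigma^2=\sum_{k\ge1}(\Psi_k-2\Psi_{k-\tau}+\Psi_{k-2\tau})^2 .
$$

For $1\le i\le\tau$, set $d_n=\Psi_{i+n\tau}-\Psi_{i+(n-1)\tau}$. We have $d_{-1}=0$, $d_0=\Psi_i$ and $\Psi_\tau\ge d_1\ge d_2\ge\dots\ge0$. The terms with $k\equiv i\pmod\tau$ sum to

$$
\sum_{n\ge0}(d_n-d_{n-1})^2\le d_0^2+(d_1-d_0)^2+d_1^2\le2\Psi_i^2+2\Psi_\tau(\Psi_\tau-\Psi_i).
$$

Since $\Psi_i\ge(i/\tau)\Psi_\tau$,

$$
\sum_{i=1}^\tau\Psi_\tau(\Psi_\tau-\Psi_i)\le\frac\tau2\Psi_\tau^2\le\frac32\sum_{i=1}^\tau\Psi_i^2 .
$$

Thus $2\sigma^2\le5I$, which proves the lower bound in Theorem 3(b). Equation (5) follows from $\mathrm{MSE}_m\ge0$, $1+\sqrt{5/2}<e$ and $6\sqrt{2\pi}<e^3$.

### D. Limits of the relationship

**[Unimodality is not enough]**

For independent samples, $\mathrm{MSE}_m=-\log\Pr(|Z_1|\le r)$ and $\sigma^2(\tau)=\operatorname{Var}s/\tau$. If their density is log-concave, Proschan's theorem [16] shows that the MSE is nonincreasing in $\tau$. This fails for unimodal densities.

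Let each sample be $N(0,1/p)$ with probability $p\in(0,1)$, and $N(0,\eta^2)$ otherwise. The density is smooth, symmetric and unimodal. Letting first $\eta\to0$ and then $r\to0$ gives

$$
\mathrm{MSE}_m(\tau)\to-2\tau\log(1-p),\qquad x\to\infty .
$$

The MSE can therefore increase over any prescribed finite range of scales while the Allan variance decreases. It can also lie arbitrarily far below $W(x)$.

The NLVR fails even at the customary tolerance $r=0.15\sqrt{\operatorname{Var}s}$. Take $p=0.1$ and let $\eta\to0$, so that $r\to0.15$. At $\tau=1$, the limiting matching probability is at least $0.9^2=0.81$. At $\tau=2$, any wide sample gives $Z_1$ a conditional variance of at least $5/2$. The limiting matching probability is then at most

$$
0.9^4+(1-0.9^4)\frac{0.3}{\sqrt{5\pi}}<0.69 .
$$

**[The lower bound needs a condition on the covariance]**

For Gaussian AR(1) noise with $-1<\phi<0$ at $\tau=1$, Eq. (8) with $a=\phi$ gives

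$$
e^{\mathrm{MSE}_m}\le1+\sqrt{\pi(1+\phi)}\,x .
$$

The MSE thus tends to zero as $\phi\to-1$ at any fixed $x$.

**[The upper bound fails for general stationary processes]**

Take $r=\tau=1$. With probability $p=J^{-3}$, let the whole path be independent and uniform on $[0,J]$. Otherwise, let it be a constant drawn uniformly from $[0,L]$. Then $\sigma^2=1/(12J)$.

A pair involving a constant path matches with probability at most $2/L$. As $L\to\infty$, we get $C^m\to p^2c^m$, where $c\le2/J$ is the matching probability of two uniform samples. The limiting MSE is at least $\log(J/2)$, although $x\to0$ as $J\to\infty$. Restarting the process at rare independent random times makes it ergodic and changes these quantities arbitrarily little.

### E. Computation and diagnosis

As emphasized in Ref. [5], the Allan variance of a record of length $N$ costs $O(N)$ operations per scale, against $O(N^2)$ for direct evaluation of the MSE. For Gaussian relaxation noise, Theorem 1 shows that $W(x)+\frac12\log2$ approximates the long-record MSE to within half a bit.

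The bounds also give a benchmark for comparisons such as that of Ref. [6]. A long-record MSE below $W(x)$ excludes every Gaussian relaxation model. A value above $\log(1+\sqrt{2\pi}\,x)$ excludes every stationary Gaussian model. Neither conclusion requires fitting a spectrum.

## V. Conclusion

For Gaussian relaxation noise, the Allan variance at one scale fixes the MSE at that scale to within one bit, for every tolerance and embedding dimension. The coefficients in this law and the factor in the resulting trend criterion are optimal. A law of the same form holds for linear processes with log-concave innovations and decreasing impulse responses.

Some questions remain open. We proved the optimal half-bit band for $m=1$, and for every $m$ as $x\to\infty$. We do not know whether it holds for all $m$ and $x$. The log-concave constants in Theorem 3 have not been optimized. Finite-record errors are not treated, and nonlinear systems such as chaotic lasers lie outside our hypotheses. Section IV D shows that a theorem for them would need more than stationarity.

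## Appendix A: Prediction of a coarse-grained AR(1) process

Let $s$ have covariance $\phi^{|k|}$ with $0\le\phi<1$. Put $q=\phi^\tau$ and $\gamma_k=\operatorname{Cov}(Y_0,Y_k)$. Then $\gamma_k=\gamma_1q^{k-1}\ge0$ for $k\ge1$, and $\sigma^2=\gamma_0-\gamma_1>0$. We have

$$
\tau^2\gamma_0=\sum_{|d|<\tau}(\tau-|d|)\phi^{|d|},\qquad
2\tau^2\gamma_1=\sum_{|d|<\tau}(\tau-|d|)(\phi^{\tau+|d|}+\phi^{\tau-|d|}).
$$

Pairing $d$ with $\tau-d$ gives

$$
\tau^2[(1+q)\gamma_0-2\gamma_1]=\tau(1-q)+\sum_{d=1}^{\tau-1}(\tau-2d)(\phi^d-\phi^{\tau-d})\ge0, \tag{A1}
$$

since the two factors in each summand have the same sign.

The series $Y_l-qY_{l-1}$ has covariances

$$
c_0=(1+q^2)\gamma_0-2q\gamma_1,\qquad c_1=\gamma_1-q\gamma_0
$$

at lags 0 and 1, and zero at larger lags. Direct expansion and (A1) give

$$
\sigma^2(c_0-\sigma^2)-c_1^2=\gamma_1(1-q)[(1+q)\gamma_0-2\gamma_1]\ge0 .
$$

With $\beta=c_1/\sigma^2$, the spectral density of $Y$ therefore satisfies

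$$
S(\omega)=\frac{c_0+2c_1\cos\omega}{|1-qe^{i\omega}|^2}\ge\sigma^2\,\frac{|1+\beta e^{i\omega}|^2}{|1-qe^{i\omega}|^2}.
$$

The mean square error of a linear predictor is the average over $\omega$ of $|Q(e^{i\omega})|^2S(\omega)$, where $Q$ is a polynomial with $Q(0)=1$. This average is at least the geometric mean. By Jensen's formula, $|Q|^2$ and $|1+\beta e^{i\omega}|^2$ have geometric mean at least 1, while $|1-qe^{i\omega}|^2$ has geometric mean exactly 1. The error is thus at least $\sigma^2$.

## Appendix B: Differences of log-concave variables are 36-regular

Let $\varepsilon$ be centered with log-concave density $p$. The density of $\xi=\varepsilon-\varepsilon'$ is

$$
f(y)=\int p(z)p(z+y)\,dz,
$$

which is even and log-concave. Put $L=1/f(0)$ and $V(y)=\log(f(0)/f(y))$. Then $V$ is convex and $V(0)=0$.

Log-concavity and Jensen's inequality give

$$
\tfrac12\ge\int_0^Lf\ge L\sqrt{f(0)f(L)},
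$$

so $f(L)/f(0)\le1/4$.

Let $\theta(y)=\arccos(f(y)/f(0))$. This is the angle in $L^2(\mathbb R)$ between $p$ and its translate by $y$. The triangle inequality for angles gives $\theta(L)\le n\theta(L/n)$ for every positive integer $n$. Since $V=-\log\cos\theta\ge\theta^2/2$,

$$
V(L/n)\ge\frac c{n^2},\qquad c=\tfrac12\arccos^2\tfrac14>0.868 .
$$

For $y>0$ in the interior of the support of $f$, choose $n=\lceil L/y\rceil$. Convexity yields, for the right derivative,

$$
V'(y)\ge\frac{V(L/n)}{L/n}\ge\frac{cy}{L(L+y)}\ge\frac{4y}{10L^2+y^2}. \tag{B1}
$$

The last step is equivalent to $cy^2-4Ly+(10c-4)L^2\ge0$, which holds because $c(10c-4)>4$.

Set $b^2=10L^2$ and

$$
\Lambda(y)=\Big(1+\frac{y^2}{b^2}\Big)^{-2}=\int_0^\infty ze^{-z}e^{-zy^2/b^2}\,dz .
$$

By (B1), $h=f/\Lambda$ is nonincreasing on $(0,\infty)$. The integral represents $\Lambda$ as a Gaussian mixture with $t^2=b^2/2z$, and evaluating it gives $T(y)=(b^2+y^2)/2$.

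To bound $L$, we use the classical estimate of Hodges and Lehmann [17]. With $v=\operatorname{Var}\varepsilon$, the Cauchy–Schwarz inequality gives

$$
16v^2\le\Big(\int p(z)(5v-z^2)_+\,dz\Big)^2\le f(0)\,\frac{16}{15}(5v)^{5/2}.
$$

Thus $L^2\le125v/9=(125/18)\operatorname{Var}\xi$. Finally,

$$
\mathbb E\,T(\xi)\le\tfrac12\Big(\frac{1250}{18}+1\Big)\operatorname{Var}\xi<36\operatorname{Var}\xi .
$$

## Appendix C: Widths of the Gaussian bands

**[One bit]**

Put $y=1/(\sqrt\pi\,x)$. Pólya's inequality $\operatorname{erf}^2u\le1-e^{-4u^2/\pi}$ [18], together with $1-e^{-z}\le2z/(2+z)$ for $z\ge0$, gives

$$
(1+\sqrt{2\pi}\,x)^2\operatorname{erf}^2\frac1{2x}
\le\frac{(y+\sqrt2)^2}{y^2}\cdot\frac{2y^2}{2+y^2}\le4 .
$$

This is the second inequality of Theorem 1(a).

**[Half a bit]**

Let $\Phi(u)=\Pr(|G|\le u)$ and $u=1/(\sqrt2\,x)$. Then

$$
e^{-W(x)}=\Phi(u),\qquad e^{-R(x)}=\frac1{\sqrt2\,u}\int_0^{\sqrt2u}\Phi(z)\,dz .
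$$

The inequality $R\le W+\frac12\log2$ is therefore equivalent to

$$
H(u):=\int_0^{\sqrt2u}\Phi(z)\,dz-u\Phi(u)\ge0 .
$$

This holds because $H(0)=H'(0)=0$ and

$$
H''(u)=\Phi'(u)\,(2e^{-u^2/2}-2+u^2)\ge0 .
$$
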